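\documentclass[12pt]{article}
\usepackage[margin=1in, a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\eps{{\varepsilon}}
\def\mcA{{\mathscr A}}
\def\mcE{{\mathscr E}}

\numberwithin{equation}{section}

\newtheorem{theorem}{\sc Theorem\rm}[section]
\newtheorem{lemma}[theorem]{\sc Lemma\rm}
\newtheorem{proposition}[theorem]{\sc Proposition\rm}

\begin{document}

\title{A short proof of the global minimality of the degree-one Ginzburg-Landau vortex in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the radial vortex is the only minimizer of the Ginzburg-Landau energy in the unit ball of $\RR^n$ with the identity as boundary datum, for all $n \geq 2$ and all $\eps > 0$. As in the earlier proofs, we compare with the entire vortex. We first multiply its energy by a suitable constant, which makes the integrand of the remainder pointwise non-negative.
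\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The question whether the radial degree-one vortex minimizes the Ginzburg-Landau energy in a ball for all values of the parameter was answered recently, by Chen, Liu, Wei and Yang \cite{CLWY} in the plane and by Ignat and Nguyen \cite{IN26} in every dimension. Both proofs rest on delicate estimates for the radial profiles. In this paper we show that two elementary monotonicity properties suffice.

Let $n \geq 2$ and $\eps > 0$, let $B$ be the unit ball of $\RR^n$, and write $r = |x|$. We minimize
\[
\mcE_\eps(u) = \int_B \Big[\frac12 |\nabla u|^2 + \frac{1}{4\eps^2}(1 - |u|^2)^2\Big]\,dx \in [0,\infty]
\]
over $\mcA = \{u \in H^1(B,\RR^n) : u(x) = x \text{ on } \partial B\}$. The vortex solutions in $B$ and in $\RR^n$ are, respectively,
\[
u_\eps(x) = f_\eps(r)\frac{x}{r} \qquad\text{and}\qquad U_\eps(x) = F_\eps(r)\frac{x}{r}.
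\]
Their profiles are the solutions of
\begin{equation}\label{Eq:ODE}
h'' + \frac{n-1}{r}h' - \frac{n-1}{r^2}h = -\frac{1}{\eps^2}(1 - h^2)h, \qquad h(0) = 0,
\end{equation}
determined by $f_\eps(1) = 1$ and $F_\eps(\infty) = 1$. It is classical that $0 < f_\eps < 1$ in $(0,1)$, and that $0 < F_\eps < 1$ and $F_\eps' > 0$ in $(0,\infty)$; see \cite{CET, HH, INSZ-ODE}.

\begin{theorem}\label{Thm:Main}
Let $n \geq 2$ and $\eps > 0$. Then $\mcE_\eps(u) > \mcE_\eps(u_\eps)$ for every $u \in \mcA \setminus \{u_\eps\}$.
\end{theorem}

The problem goes back to Bethuel, Brezis and H\'elein \cite{BBH} for $n = 2$ and to Brezis \cite{Br99, Br23} for general $n$. For large $\eps$ it is settled by convexity. Pacard and Rivi\`ere \cite{PR} treated small $\eps$ in the plane, and Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ18, INSZ20} treated all $\eps$ when $n \geq 7$. The papers \cite{CLWY, IN26} then removed these restrictions. For stability and local minimality of $u_\eps$, see \cite{IN24, LL, Mir95}.

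The corresponding question in the whole space was resolved much earlier, by Mironescu \cite{Mir96} for $n = 2$ (see also Sandier \cite{San}), by Millot and Pisante \cite{MP} for $n = 3$, and by Pisante \cite{Pis} for $n \geq 4$. They showed that $U_\eps$ minimizes the energy on each bounded open set among maps with the same boundary values. (The statements are given for $\eps = 1$, and the general case follows by scaling.) In particular, for all $n \geq 2$ and $\eps > 0$,
\begin{equation}\label{Eq:Entire}
\mcE_\eps(U_\eps + w) \geq \mcE_\eps(U_\eps) \qquad \text{for all } w \in H_0^1(B,\RR^n).
\end{equation}
This is also the starting point of \cite{CLWY, IN26}. Apart from the classical facts on the profiles recalled above, it is the only result we quote.

We now describe the proof. The idea of applying \eqref{Eq:Entire} to the map $\frac{F_\eps}{f_\eps}u$ is due to \cite{CLWY}. For a constant $\lambda > 0$ and $u \in \mcA$ of finite energy, put
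\[
\omega = \frac{f_\eps^2 - \lambda F_\eps^2}{r^2}, \qquad z = \frac{r}{f_\eps}(u - u_\eps).
\]
An expansion of the energy in the manner of \cite{INSZ18} gives
\begin{multline}\label{Eq:Cal}
\Big[\mcE_\eps(u) - \mcE_\eps(u_\eps)\Big] - \lambda\Big[\mcE_\eps\Big(\frac{F_\eps}{f_\eps}u\Big) - \mcE_\eps(U_\eps)\Big]\\
= \frac12\int_B \Big[\omega|\nabla z|^2 + \frac{\omega'}{r}|z|^2 + \frac{f_\eps^4 - \lambda F_\eps^4}{2\eps^2 r^4}\big(2x\cdot z + |z|^2\big)^2\Big]\,dx.
\end{multline}
Both \cite{CLWY} and \cite{IN26} work with $\lambda = 1$. For this value, the first two terms on the right appear in \cite[Section 2]{CLWY} as the quadratic form of the zeroth Fourier mode. However, $\omega'$ is then negative near the origin, and most of the effort in those papers goes into proving that the quadratic form is positive nonetheless. This is done with a Picone identity, followed in \cite{CLWY} by a polynomial sign check in a Bernstein basis. In \cite{IN26} it is followed by an interpolation between the two profiles and a series of differential inequalities.

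Our observation is that one should instead take
\begin{equation}\label{Eq:lambda}
\lambda = \Big(\frac{f_\eps'(0)}{F_\eps'(0)}\Big)^2,
\end{equation}
so that $\omega(0) = 0$. With this choice $\omega$ turns out to be a product of positive non-decreasing functions, and each of the three terms in the integrand of \eqref{Eq:Cal} is non-negative. The argument is the same in all dimensions and uses no asymptotic expansion and no numerical verification.

Section \ref{Sec2} contains the proof of \eqref{Eq:Cal} and derives Theorem \ref{Thm:Main} from the monotonicity of $\omega$. In Section \ref{Sec3} we show that $rF_\eps'/F_\eps$ is non-increasing, and in Section \ref{Sec4} we deduce the monotonicity of $\omega$.

\section{Reduction to a monotonicity property}\label{Sec2}

From now on $n \geq 2$ and $\eps > 0$ are fixed, and we write $f = f_\eps$ and $F = F_\eps$.

Let $h \in \{f, F\}$ and $\rho = h/r$. The map $h(r)\frac{x}{r} = \rho x$ is a bounded solution of
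\begin{equation}\label{Eq:GL}
-\Delta v = \frac{1}{\eps^2}(1 - |v|^2)v
\end{equation}
away from the origin, so it is a smooth solution across the origin as well. Restricting it to a coordinate axis, we see that $h$ extends to a smooth odd function of $r$. Hence $\rho$ is smooth and even in $r$, and defines a smooth radial function on $\bar B$. Equation \eqref{Eq:ODE} becomes
\begin{equation}\label{Eq:rho}
\rho'' + \frac{n+1}{r}\rho' = -\frac{1}{\eps^2}(1 - h^2)\rho.
\end{equation}
Thus $(r^{n+1}\rho')' \leq 0$, so $\rho' \leq 0$ and $\rho \geq \rho(1) > 0$ in $[0,1]$. In particular $h'(0) > 0$, and multiplication and division by $\rho$ preserve the space $H_0^1 \cap L^4(B,\RR^n)$.

\begin{lemma}\label{Lem:Id}
Let $\rho \in \{f/r, F/r\}$ and $z \in H_0^1 \cap L^4(B,\RR^n)$. Then
\begin{equation}\label{Eq:Id}
\mcE_\eps\big(\rho(x + z)\big) - \mcE_\eps(\rho x) = \frac12\int_B \Big[\rho^2|\nabla z|^2 + \frac{(\rho^2)'}{r}|z|^2 + \frac{\rho^4}{2\eps^2}\big(2x\cdot z + |z|^2\big)^2\Big]\,dx.
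\end{equation}
\end{lemma}

\begin{proof}
Let $h = r\rho$. We expand the energy about $\rho x$. The terms linear in $z$ cancel because $\rho x$ solves \eqref{Eq:GL}, and we are left with
\[
\mcE_\eps\big(\rho(x + z)\big) - \mcE_\eps(\rho x) = \frac12\int_B \Big[|\nabla(\rho z)|^2 - \frac{1 - h^2}{\eps^2}\rho^2|z|^2 + \frac{\rho^4}{2\eps^2}\big(2x\cdot z + |z|^2\big)^2\Big]\,dx.
\]
Since $|\nabla(\rho z)|^2 = \rho^2|\nabla z|^2 + \nabla\rho\cdot\nabla(\rho|z|^2)$ and $\rho|z|^2 \in W_0^{1,1}(B)$, an integration by parts gives
\[
\int_B |\nabla(\rho z)|^2\,dx = \int_B \big[\rho^2|\nabla z|^2 - (\rho\Delta\rho)|z|^2\big]\,dx.
\]
By \eqref{Eq:rho}, $-\rho\Delta\rho = \frac{(\rho^2)'}{r} + \frac{1 - h^2}{\eps^2}\rho^2$, and \eqref{Eq:Id} follows.
\end{proof}

The next statement is proved in Section \ref{Sec4}.

\begin{proposition}\label{Prop:Key}
Let $\lambda$ be given by \eqref{Eq:lambda} and let $\omega = (f^2 - \lambda F^2)/r^2$. Then $\lambda > 1$, and $\omega$ is positive and non-decreasing in $(0,1]$.
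\end{proposition}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $u \in \mcA \setminus \{u_\eps\}$. We may assume that $\mcE_\eps(u) < \infty$, so that $u \in L^4$. Then $z = \frac{r}{f}(u - u_\eps)$ is a non-zero element of $H_0^1 \cap L^4(B,\RR^n)$, and
\[
u = \frac{f}{r}(x + z), \qquad \frac{F}{f}u = \frac{F}{r}(x + z) = U_\eps + \frac{F}{r}z.
\]
Subtracting $\lambda$ times \eqref{Eq:Id} with $\rho = F/r$ from \eqref{Eq:Id} with $\rho = f/r$, we obtain \eqref{Eq:Cal}.

The second bracket on the left of \eqref{Eq:Cal} is non-negative by \eqref{Eq:Entire}. On the right, Proposition \ref{Prop:Key} gives $\omega > 0$, $\omega' \geq 0$ and $f^4 \geq \lambda^2F^4 \geq \lambda F^4$ in $(0,1]$. Therefore
\[
\mcE_\eps(u) - \mcE_\eps(u_\eps) \geq \frac12\int_B \omega|\nabla z|^2\,dx > 0. \qedhere
\]
\end{proof}

\section{An estimate for the entire vortex solution}\label{Sec3}

Let $q = rF'/F$. This function is positive, and it is smooth in $[0,\infty)$ because $F/r$ is smooth and positive there. Its monotonicity was shown in \cite[Lemma 3.2]{IN26} by means of a third-order equation and the asymptotics of $F$. We give a direct proof.

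\begin{lemma}\label{Lem:q}
We have $q' \leq 0$ in $(0,\infty)$. Consequently, for each $t \in (0,1)$, the function $r \mapsto F(tr)/F(r)$ is non-decreasing in $(0,\infty)$.
\end{lemma}

\begin{proof}
In terms of $q$, equation \eqref{Eq:ODE} reads
\[
rq' = (1 - q)(q + n - 1) - \frac{r^2}{\eps^2}(1 - F^2).
\]
We apply $r\frac{d}{dr}$ and use $r(F^2)' = 2qF^2$ to get
\[
r(rq')' + (n - 2 + 2q)\,rq' = \frac{2r^2}{\eps^2}\big[(1 + q)F^2 - 1\big].
\]
Equivalently, the function $m = r^{n-1}F^2q'$ satisfies
\begin{equation}\label{Eq:m}
m' = \frac{2}{\eps^2}r^{n-1}F^2\big[(1 + q)F^2 - 1\big], \qquad m(0) = 0.
\end{equation}

Suppose that $m(r_0) > 0$ for some $r_0 > 0$. Let $(a,b) \subset (0,\infty)$ be the largest interval containing $r_0$ on which $m > 0$; then $m(a) = 0$. On $(a,b)$ both $q$ and $F$ increase, and hence so does the bracket in \eqref{Eq:m}. As $m(r_0) > m(a)$, this bracket is positive at some point of $(a,r_0)$, and therefore on all of $[r_0,b)$. So $m$ increases on $[r_0,b)$, which forces $b = \infty$. But then $rF'/F \geq q(r_0) > 0$ for all $r \geq r_0$, and $F$ is unbounded. This contradiction shows that $q' \leq 0$.

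Finally, $r\frac{d}{dr}\log\frac{F(tr)}{F(r)} = q(tr) - q(r) \geq 0$ for $t \in (0,1)$.
\end{proof}

\section{Monotonicity and positivity of $\omega$}\label{Sec4}

Let $k = f/F$, a smooth positive function on $[0,1]$ with $k(0)^2 = \lambda$. Since $f$ and $F$ both solve \eqref{Eq:ODE},
\[
\big(r^{n-1}F^2k'\big)' = \big(r^{n-1}(f'F - fF')\big)' = \frac{1}{\eps^2}r^{n-1}fF(f^2 - F^2) = \frac{1}{\eps^2}r^{n-1}F^4(k^3 - k).
\]
Integrating from the origin, we find
\begin{equation}\label{Eq:k}
k'(r) = \frac{1}{\eps^2r^{n-1}F(r)^2}\int_0^r s^{n-1}F(s)^4\big(k(s)^3 - k(s)\big)\,ds \qquad \text{for } r \in (0,1].
\end{equation}
The following consequence is known (see \cite[Section 2]{CLWY} for $n = 2$), and we include its proof for completeness.

\begin{lemma}\label{Lem:k}
We have $k(0) > 1$, and $k' > 0$ in $(0,1]$.
\end{lemma}

\begin{proof}
Since $F$ is increasing and $0 < F < 1$, \eqref{Eq:k} gives $k'(r) \leq C\int_0^r (k - 1)_+\,ds$ in $(0,1]$ for some constant $C > 0$. If $k(0) \leq 1$, it follows that $(k(r) - 1)_+ \leq C\int_0^r (k - 1)_+\,ds$, and so $k \leq 1$ in $[0,1]$ by Gronwall's inequality. This is impossible because $k(1) = 1/F(1) > 1$. Hence $k(0) > 1$. By \eqref{Eq:k}, $k'$ is positive for as long as $k$ stays above $1$, and therefore in all of $(0,1]$.
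\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Key}]
By Lemma \ref{Lem:k}, $\lambda = k(0)^2 > 1$, and the function $G = F^2(k^3 - k)$ is positive and increasing in $(0,1]$. The substitution $s = tr$ in \eqref{Eq:k} gives
\[
\gamma(r) := \frac{k'(r)}{r} = \frac{1}{\eps^2}\int_0^1 t^{n-1}\Big(\frac{F(tr)}{F(r)}\Big)^2G(tr)\,dt.
\]
By Lemma \ref{Lem:q}, for each fixed $t$ the integrand is positive and non-decreasing in $r \in (0,1]$. The same is then true of $\gamma$, and also of
\[
\frac{k(r) - k(0)}{r^2} = \int_0^1 t\,\gamma(tr)\,dt.
\]
We conclude that
\[
\omega = \frac{F^2\big(k^2 - k(0)^2\big)}{r^2} = F^2\cdot\big(k + k(0)\big)\cdot\frac{k - k(0)}{r^2}
\]
is a product of three positive non-decreasing functions in $(0,1]$.
\end{proof}

\end{document}
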